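# A short proof of the inverse spectral theorem for Paley–Wiener sampling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makarov and Poltoratski showed that a measure which is sampling for every Paley–Wiener space is the spectral measure of an essentially unique canonical system with determinant one, and they gave formulas for its Hamiltonian. We prove this without de Branges' existence, ordering or uniqueness theorems, and without approximating the measure. The Hamiltonian is the derivative of a $2\times2$ Gram matrix. The main step is that the determinant of an increment of this matrix is the squared Hilbert–Schmidt norm of an integration operator.

## 1. The theorem

### Notation

Let $PW_t$ be the space of functions $F(z)=(2\pi)^{-1/2}\int_{-t}^t f(s)e^{isz}ds$ with $f\in L^2$. A positive measure $\mu$ on $\mathbb R$ is *PW-sampling* if for every $T>0$ there are $\alpha,\beta>0$ such that
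$$\alpha\|F\|_{L^2(\mathbb R)}^2\le\|F\|_{L^2(\mu)}^2\le\beta\|F\|_{L^2(\mathbb R)}^2,\qquad F\in PW_T.\tag{1}$$
We write $PW_t(\mu)$ for $PW_t$ with the inner product $\langle\cdot,\cdot\rangle$ of $L^2(\mu)$. Applying (1) to the translates of one function gives $\sup_x\mu([x,x+1])<\infty$. Hence $(1+|x|)^{-1}\in L^2(\mu)$.

A *Hamiltonian* is a locally integrable real $2\times2$ matrix function $H\ge0$ on $[0,\infty)$, nonzero a.e. As in [MP], we exclude intervals on which $H$ has a constant nontrivial kernel. There are none if $\det H>0$ a.e. We call $H$ *det-normalized* if $\det H=1$ a.e. Let $X_t(z)=(A_t(z),C_t(z))^{\mathsf T}$ solve
$$\Omega\dot X=zHX,\qquad X_0=e_1,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The de Branges space $\mathcal B_t(H)$ is the Hilbert space with reproducing kernel
$$K^t_w(z)=\frac{C_t(z)A_t(\bar w)-A_t(z)C_t(\bar w)}{\pi(z-\bar w)}=\frac1\pi\int_0^tX_s(w)^*H(s)X_s(z)\,ds.\tag{2}$$
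A measure $\mu$ is a *spectral measure* of $H$ if every $\mathcal B_t(H)$ is contained isometrically in $L^2(\mu)$.

Put $R_zF(x)=\dfrac{F(x)-F(z)}{x-z}$ and $R=R_0$. Since $(e^{isz}-1)/z=i\int_0^se^{irz}dr$, the operator $R$ acts on the Fourier side of $PW_t$ by
$$f\mapsto\begin{cases}\ \ i\int_r^tf(s)\,ds,&0<r<t,\\ -i\int_{-t}^rf(s)\,ds,&-t<r<0.\end{cases}\tag{3}$$
So $R$ is a bounded operator on each $PW_t(\mu)$, and
$$\ell(F)=\frac1\pi\int\Big[\frac{F(x)-F(0)}x+\frac{xF(0)}{1+x^2}\Big]d\mu(x)=\frac1\pi\int\frac{RF(x)+xF(x)}{1+x^2}\,d\mu(x)$$
is a bounded functional. It is the value at $0$ of the generalized Hilbert transform of [MP].

Define $k_t,l_t\in PW_t(\mu)$ by $\langle F,k_t\rangle=F(0)$ and $\langle F,l_t\rangle=\ell(F)$ for all $F\in PW_t$. Thus $k_t=L_{\mu,t}^{-1}\big(\frac{\sin tz}{\pi z}\big)$, where $L_{\mu,t}$ is the truncated Toeplitz operator with symbol $\mu$. Both functionals commute with complex conjugation, so $k_t$ and $l_t$ are real on $\mathbb R$. Set
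$$G(t)=\pi\begin{pmatrix}\langle k_t,k_t\rangle&\langle k_t,l_t\rangle\\ \langle k_t,l_t\rangle&\langle l_t,l_t\rangle\end{pmatrix},\qquad T_\gamma=\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}.$$

**Theorem.** *Let $\mu$ be PW-sampling.*

**(a)** *The function $G$ is locally absolutely continuous, $H_\mu=G'$ is det-normalized, and $\mathcal B_t(H_\mu)=PW_t(\mu)$ for all $t$. Thus $\mu$ is a spectral measure of*
$$H_\mu=\begin{pmatrix}h&g\\ g&(1+g^2)/h\end{pmatrix},\qquad h=\pi\frac d{dt}k_t(0),\quad g=\pi\frac d{dt}\ell(k_t).$$

**(b)** *The det-normalized Hamiltonians with spectral measure $\mu$ are exactly $T_\gamma^{\mathsf T}H_\mu T_\gamma$, $\gamma\in\mathbb R$. They all have the same de Branges spaces.*

**(c)** *With the constants of (1), $\det\big(|I|^{-1}\int_IH_\mu\big)\le\beta/\alpha$ for every interval $I\subset[0,T]$.*

### Previous work

Parts (a) and (b) are the solution of the inverse problem given by Makarov and Poltoratski [MP, Theorems 3.4, 4.3, 4.6 and Proposition 3.3]. They obtain a Hamiltonian from de Branges' existence theorem, identify its spaces by his ordering theorem, and use his uniqueness theorem for (b). The formula for $g$ requires a further analysis of the dual chain of spaces and of discrete representing measures. The later papers [MP2, MPZ] quote these results from [MP], and I know of no other proof in this generality.

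The delicate point is that the exponential type is an absolutely continuous time parameter, that is, $\det H\ne0$ a.e. Bessonov and Romanov [BR, §3] left this open. Bessonov proved it for even sampling measures [B1], and for densities bounded above and below [B2]. He used approximation by smooth systems, Muckenhoupt estimates and the reverse Hölder inequality, and in [B2] also a Szegő-type theorem.

In the arXiv version of [MP], this point rests on Lemma 4.2. That lemma is proved for one increment $PW_b(\mu)\ominus PW_a(\mu)$ and then applied, with the same constant, to a sum of arbitrarily many increments. This passage seems to need further justification, and we do not use it.

### What is new

The proof below settles the delicate point with the single identity (6). The estimate on $R$ that accompanies it also yields the differential equation. No inverse spectral theorem is used, and the formulas for $h$ and $g$ hold by construction.

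The bound (c) is a by-product. For even $\mu$ we have $g=0$, and (c) says that the Muckenhoupt $A_2[0,T]$ characteristic of $h$ is at most $\beta/\alpha$. The bound in [B1] is $2^{28}(\alpha^{-1}+\beta^2\alpha^{-1})^{14}$.

Several ingredients are classical, and we reprove what we need of them.

- Rank-two identities such as (4), and the equality of the Hilbert–Schmidt norms of the real and imaginary parts of a Volterra operator, belong to the theories in [dB, GK].
- For a Hamiltonian already known to exist, $\int H$ is written as a Gram matrix in [BR, §4].
- The lemma in Step 4 is the Krein–de Branges type formula; compare [Rom, §6].
- Step 5 adapts the easy case, of unequal types, of de Branges' ordering argument.

## 2. Proof of (a) and (c)

Fix $T$ and put $\kappa=\beta/\alpha$. We work on $[0,T]$ and use (1) for this $T$ only.

### Step 1. The reproducing kernel

For $F,\Phi\in PW_t$,
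$$\langle RF,\Phi\rangle-\langle F,R\Phi\rangle=\pi\big(\ell(F)\overline{\Phi(0)}-F(0)\overline{\ell(\Phi)}\big),$$
because both sides are the $\mu$-integral of $\big(F(x)\overline{\Phi(0)}-F(0)\overline{\Phi(x)}\big)/x$. Thus, on $PW_t(\mu)$,
$$R-R^*=\pi\big(\langle\cdot,l_t\rangle k_t-\langle\cdot,k_t\rangle l_t\big).\tag{4}$$

We do not yet have a Hamiltonian, so we *define*
$$A_t(z)=1-\pi z\,l_t(z),\qquad C_t(z)=\pi z\,k_t(z),\qquad X_t=(A_t,C_t)^{\mathsf T},$$
and let $K_w^t$ be the reproducing kernel of $PW_t(\mu)$. The identity $F(w)-w\,RF(w)=F(0)$ says that $(1-\bar wR^*)K^t_w=k_t$. By (4),
$$(1-\bar wR)K_w^t=A_t(\bar w)k_t+C_t(\bar w)l_t.\tag{5}$$
Evaluate (5) at $z$, multiply by $\pi z$, and use $\pi\bar wK_w^t(0)=C_t(\bar w)$. The result is
$$\pi(z-\bar w)K^t_w(z)=C_t(z)A_t(\bar w)-A_t(z)C_t(\bar w),$$
which is the first formula in (2).

### Step 2. Absolute continuity

Let $I=[a,b]\subset[0,T]$, and let $P$ be the orthogonal projection onto $N=PW_b(\mu)\ominus PW_a(\mu)$. Put $R_I=PR|_N$. Since $R$ preserves $PW_a$, we have $PR=R_IP$ on $PW_b$.

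The projections of $k_b,l_b$ onto $PW_a(\mu)$ are $k_a,l_a$. Therefore $G_I=G(b)-G(a)$ is $\pi$ times the Gram matrix of
$$k_I=Pk_b=k_b-k_a,\qquad l_I=Pl_b=l_b-l_a.$$
In particular $G_I\ge0$.

**Key lemma.**
$$\det G_I=\|R_I\|_{HS}^2,\qquad\text{and}\qquad \kappa^{-1}|I|^2\le\|R_I\|^2_{HS}\le\kappa|I|^2.\tag{6}$$

*Proof.* Let $E=\{a<|s|<b\}$. The map $U:F\mapsto f|_E$ on $PW_b$ has kernel $PW_a$, so it restricts to a bijection $N\to L^2(E)$. For $F\in N$, the numbers $\|F\|$ and $\|UF\|$ are the distances from $F$ to $PW_a$ in $L^2(\mu)$ and in $L^2(\mathbb R)$ respectively. Hence
$$\alpha\|UF\|^2\le\|F\|^2\le\beta\|UF\|^2.$$

By (3), $V=UR_IU^{-1}$ is an integral operator. Its kernel $v(r,s)$ has modulus $1$ on the triangles $a<r<s<b$ and $-b<s<r<-a$, and vanishes elsewhere. So $\|V\|_{HS}=|I|$, which gives the two inequalities. Also
$$\operatorname{tr}R_I^2=\operatorname{tr}V^2=\iint v(r,s)v(s,r)\,dr\,ds=0.$$
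Using this, and then (4) compressed to $N$, we get
$$2\|R_I\|_{HS}^2=\|R_I-R_I^*\|_{HS}^2=2\pi^2\big(\|k_I\|^2\|l_I\|^2-\langle k_I,l_I\rangle^2\big)=2\det G_I.\qquad\square$$

Since $G$ is nondecreasing, $H_\mu=G'\ge0$ exists a.e., and $M=\int_IH_\mu\le G_I$. Shrinking $I$ to a point in (6) gives $\det H_\mu\ge1/\kappa$ a.e. The function $\sqrt{\det}$ is concave on nonnegative $2\times2$ matrices, so
$$\det M\ge\kappa^{-1}|I|^2\ge\kappa^{-2}\det G_I.$$
The two eigenvalues of $M^{-1/2}G_IM^{-1/2}$ are thus at least $1$, and their product is at most $\kappa^2$. Consequently
$$0\le G(b)-G(a)\le\kappa^2\int_a^bH_\mu .$$
So $G$ is absolutely continuous. Part (c) now follows from (6).

### Step 3. The differential equation

Fix $w\in\mathbb C$. The vectors $X_t(w)$ are bounded on $[0,T]$, because $\|k_t\|\le\|k_T\|$ and $\|l_t\|\le\|l_T\|$. Apply $P$ to (5) with $t=b$:
$$(1-\bar wR_I)PK_w^b=q,\qquad q=A_b(\bar w)k_I+C_b(\bar w)l_I.$$
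By (6), $\|R_I\|\le\sqrt\kappa\,|I|$. Hence $\|PK^b_w-q\|=O(|I|\,\|q\|)$, uniformly for short intervals $I$. The norms of $q$, $k_I$ and $l_I$ are $O(\sqrt{\operatorname{tr}G_I})$. Therefore
$$\Omega\big(X_b(w)-X_a(w)\big)=\pi w\begin{pmatrix}\langle k_I,PK_w^b\rangle\\ \langle l_I,PK^b_w\rangle\end{pmatrix}=w\,G_IX_b(w)+O(|I|\operatorname{tr}G_I).$$
Since $G$ is absolutely continuous, so is $t\mapsto X_t(w)$. Dividing by $|I|$ and shrinking $I$ gives $\Omega\dot X=wH_\mu X$ a.e. Also $X_0=e_1$, because $PW_0=\{0\}$.

By Step 1, $\mathcal B_t(H_\mu)$ and $PW_t(\mu)$ have the same reproducing kernel, so they coincide.

### Step 4. The determinant

**Lemma.** *Let $H$ be any Hamiltonian with $\det H>0$ a.e., and put $\tau(t)=\int_0^t\sqrt{\det H}$. For fixed $t,\varepsilon>0$ and all $z\in\mathbb C$, its kernels (2) satisfy*
$$\frac{e^{(\tau(t)-\varepsilon)|\operatorname{Im}z|}}{1+|z|}\lesssim\|K^t_z\|\lesssim e^{(\tau(t)+\varepsilon)|z|}.\tag{7}$$

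*Proof.* Put $\rho(s)=\pi\|K_z^s\|^2=\int_0^sX^*HX$, where $X=X(z)$.

*Lower bound.* By (2), $|X^*\Omega X|=2|\operatorname{Im}z|\,\rho$. Since $H^{1/2}\Omega H^{1/2}=\sqrt{\det H}\,\Omega$,
$$\rho'=|H^{1/2}X|^2\ge\sqrt{\det H}\,|X^*\Omega X|=2|\operatorname{Im}z|\,\tau'\rho.$$
Choose $a\in(0,t)$ with $\tau(a)\le\varepsilon$. The equation $e_1=X_s-z\Omega^{-1}\int_0^sHX$ and Cauchy–Schwarz give
$$0<\int_0^ae_1^{\mathsf T}He_1\lesssim(1+|z|)^2\rho(a).$$
Now integrate the differential inequality from $a$ to $t$.

*Upper bound.* Let $S:[0,t]\to SL(2,\mathbb R)$ be a step function. Between its jumps, $Z=S^{-1}X$ solves $\Omega\dot Z=zS^{\mathsf T}HSZ$. By Gronwall's inequality,
$$\sup_{s\le t}|X_s(z)|\le\operatorname{const}(S)\exp\Big(|z|\int_0^t\|S^{\mathsf T}HS\|\Big).$$
It remains to make the integral less than $\tau(t)+\varepsilon$. For the measurable function $S=(\det H)^{1/4}H^{-1/2}$ it equals $\tau(t)$. Replace this $S$ by the identity wherever $\|S\|>n$; for large $n$ the integral stays below $\tau(t)+\varepsilon$. The resulting function is an a.e. limit of uniformly bounded $SL(2,\mathbb R)$-valued step functions, and dominated convergence finishes the proof. $\square$

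By (1), the squared norm of evaluation at $iy$ on $PW_t(\mu)$ is comparable to $\sinh(2ty)/y$. Comparing with (7) for $H_\mu$ as $y\to\infty$ gives $\tau(t)=t$. So $\det H_\mu=1$ a.e. Finally, $G_{11}=\pi k_t(0)$ and $G_{12}=\pi\ell(k_t)$ by definition. This proves (a). $\blacksquare$

## 3. Proof of (b)

We use two textbook facts from the *direct* theory, valid for every Hamiltonian as defined in §1. See [Rem, Rom], or the summary in [BR, §2].

**(D1)** The Weyl transform $W_tf(z)=\pi^{-1/2}\int_0^tX_s(z)^{\mathsf T}H(s)f(s)\,ds$ maps the space of vector functions with $\|f\|^2=\int_0^tf^*Hf<\infty$ unitarily onto $\mathcal B_t(H)$.

**(D2)** The space $\mathcal B_t(H)$ is invariant under every $R_z$.

The system with Hamiltonian $T_\gamma^{\mathsf T}H_\mu T_\gamma$ has solution $T_\gamma^{-1}X$, and hence the same kernels (2) as $H_\mu$. It remains to show that no other det-normalized Hamiltonian has spectral measure $\mu$.

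### Step 5. The measure determines the spaces

Let $H_1,H_2$ be det-normalized with spectral measure $\mu$. Let $0<s<t$, and let $u\in L^2(\mu)$ be orthogonal to $\mathcal B_t(H_1)$. For nonreal $z$ write
$$\mathcal C_F(z)=\int\frac{F(x)\overline{u(x)}}{x-z}\,d\mu(x),\qquad\text{so that}\qquad\langle R_zF,u\rangle=\mathcal C_F(z)-F(z)\,\mathcal C_1(z).\tag{8}$$
Take for $F$ the kernel $K^t_z$ of $\mathcal B_t(H_1)$. The left side vanishes by (D2), so
$$|\mathcal C_1(z)|\le\frac{\|u\|}{|\operatorname{Im}z|\,\|K_z^t\|}.$$

Now take $F\in\mathcal B_s(H_2)$. Choose $\varepsilon>0$ and $\theta\in(0,\pi/2)$ with $(t-\varepsilon)\sin\theta>s+\varepsilon$. By (7) for $H_1$ and $H_2$, the product $F\mathcal C_1$ decays exponentially on the four rays $z=\pm re^{\pm i\theta}$. So $\varphi(z)=\langle R_zF,u\rangle$ tends to $0$ on these rays.

The function $\varphi$ is entire of exponential type. Indeed, $F$ has finite type by (7), and
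$$|R_zF(x)|\le|F(x)|+\frac{4(1+|z|)}{1+|x|}\max_{|\zeta-z|\le1}|F(\zeta)|,$$
where the maximum principle is used when $|x-z|\le1$. The rays divide the plane into sectors of opening less than $\pi$. By the Phragmén–Lindelöf and Liouville theorems, $\varphi\equiv0$. Along any of the rays, dominated convergence now gives
$$\langle F,u\rangle=-\lim z\,\mathcal C_F(z)=-\lim zF(z)\,\mathcal C_1(z)=0.$$
Thus $\mathcal B_s(H_2)\subset\mathcal B_t(H_1)$ as subspaces of $L^2(\mu)$. Let $s\uparrow t$, using (D1), and then exchange $H_1$ and $H_2$. This shows that $\mathcal B_t(H_1)$ and $\mathcal B_t(H_2)$ are the same subspace of $L^2(\mu)$.

They also consist of the same entire functions. Choose $u\ne0$ orthogonal to this subspace, for instance in $\mathcal B_{t+1}(H_1)$. If $F_j\in\mathcal B_t(H_j)$ agree $\mu$-a.e., then (8) and (D2) give $(F_1-F_2)\,\mathcal C_1=0$. The Cauchy transform $\mathcal C_1$ of the nonzero measure $\bar u\mu$ is not identically zero on $\mathbb C\setminus\mathbb R$, so $F_1=F_2$.

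Taking $H_1=H_\mu$, we conclude that $\mathcal B_t(H_2)=PW_t(\mu)$.

### Step 6. The spaces determine the Hamiltonian

Slightly more generally, let $H$ be a Hamiltonian with $\mathcal B_t(H)=PW_{s(t)}(\mu)$, $s(t)>0$, for all $t>0$. Denote its solution by $(\tilde A_t,\tilde C_t)^{\mathsf T}$, and keep $A,C$ from Step 1.

Equality of the kernels (2) at $w=0$ gives $\tilde C_t=C_{s(t)}$. Equality for all $w$ then gives $\tilde A_t=A_{s(t)}-\gamma(t)C_{s(t)}$ for some real $\gamma(t)$. Integrating the system, we obtain
$$W_te_1=\frac{\tilde C_t}{\sqrt\pi\,z}=\sqrt\pi\,k_{s(t)},\qquad W_te_2=\frac{1-\tilde A_t}{\sqrt\pi\,z}=\sqrt\pi\,\big(l_{s(t)}+\gamma(t)k_{s(t)}\big).$$
By (D1), for $a<b$ the projection of $W_be_2$ onto $\mathcal B_a(H)$ is $W_ae_2$. Hence $\gamma(b)k_{s(a)}=\gamma(a)k_{s(a)}$, and $\gamma$ is constant. Since $W_t$ preserves the Gram matrix of $e_1,e_2$,
$$\int_0^tH=T_\gamma^{\mathsf T}\,G(s(t))\,T_\gamma.\tag{9}$$
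With $s(t)=t$, this proves (b). $\blacksquare$

Formula (9) also gives the companion result [MP, Theorem 3.2].

**Corollary.** *Suppose that $\mathcal B_t(H)=PW_{s(t)}$ as sets for all $t>0$, and that $s(t)\to\infty$. Then $\det H>0$ a.e. and $s(t)=\int_0^t\sqrt{\det H}$.*

*Proof.* By the direct theory, $H$ has a spectral measure $\mu$. By the closed graph theorem $\mu$ is PW-sampling, so (9) holds. Since $\operatorname{tr}G'\ge2$, formula (9) shows that the increasing function $s$ is locally absolutely continuous, with $s(0+)=0$. Therefore $H(t)=s'(t)\,T_\gamma^{\mathsf T}H_\mu(s(t))T_\gamma$ a.e. As $H\ne0$ a.e., we get $\sqrt{\det H}=s'>0$ a.e. $\square$

## Appendix. Which measures are PW-sampling

This appendix is not used above. In [MP, Theorem 3.1] the hypothesis of the Theorem is described geometrically, using sampling theorems of Beurling and of Ortega-Cerdà and Seip. That description also has an elementary proof. Call an interval *$\delta$-massive* if its length and its $\mu$-measure are both at least $\delta$.

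**Proposition.** *A positive measure $\mu$ is PW-sampling if and only if*

1. *$\sup_x\mu([x,x+1])<\infty$, and*
2. *for every $d>0$ there are $L,\delta>0$ such that every interval $I$ with $|I|\ge L$ meets at least $d|I|$ disjoint $\delta$-massive intervals.*

*Proof.* Write $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$. Tile $\mathbb R$ by half-open intervals $J$ of length $L$. For $F\in PW_a$ we have $\|F'\|_2\le a\|F\|_2$ and $\sup_J|F|^2\le\int_J(|F|^2/L+2|FF'|)$. So
$$\sum_JL\sup_J|F|^2\le(1+2aL)\|F\|_2^2.\tag{10}$$
Thus condition 1 implies the upper bound in (1), and the converse was noted in §1. Assume condition 1 from now on.

*Sufficiency of condition 2.* Take $d=40a$, $L$ large and $n=\lceil10aL\rceil$. Keeping every other massive interval, we find in each $J$ some $n$ massive intervals $J_j$ at mutual distance at least $\delta$. Pick $x_j\in J_j$ with $\delta|F(x_j)|^2\le\int_{J_j}|F|^2d\mu$. Lagrange interpolation gives
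$$\sup_J|F|\le(L/\delta)^{n-1}\sum_j|F(x_j)|+\frac{L^n}{n!}\sup_J|F^{(n)}|.$$
Square, sum over $J$, and apply (10) to $F^{(n)}$. Since $(aL)^n/n!\le(e/10)^n$,
$$\|F\|_2^2\le\operatorname{const}\cdot\|F\|_{L^2(\mu)}^2+2(1+2aL)(e/10)^{2n}\|F\|_2^2.$$
For large $L$ the last coefficient is below $1/2$, which gives the lower bound in (1).

*Necessity of condition 2.* Since $d$ is arbitrary and long intervals can be subdivided, it suffices to find $L,\delta$ such that every half-open interval $J$ of length $L$ contains at least $dL$ disjoint $\delta$-massive intervals. Take a large integer $L$ and $\delta=L^{-2}$, and suppose that some $J$ contains fewer.

Cut $J$ into cells of length $\delta$. Group the cells from left to right, closing a group as soon as its mass reaches $\delta$. There are $m<dL$ closed groups. Outside their last cells, $J$ has mass at most $(m+1)\delta$.

Let $\psi(x)=\big(\frac{\sin4\pi dx}{4\pi dx}\big)^2$. The middle half of $J$ contains more than $m$ points $x_j$ of $\frac1{4d}\mathbb Z$. Hence some $F=\sum_jc_j\psi(\cdot-x_j)\in PW_{8\pi d}$ with $\|F\|_2=1$ has a zero in each of the $m$ last cells.

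With constants depending only on $d$ and $\mu$, the functions $F$ and $F'$ are $O(1)$ on $\mathbb R$, and so are the coefficients $c_j=F(x_j)$. It follows that $\int_J|F|^2d\mu=O(L\delta)$. Outside $J$ we have $F(x)=O(L|x-x_J|^{-2})$, where $x_J$ is the midpoint of $J$. Altogether $\|F\|^2_{L^2(\mu)}=O(1/L)$, which contradicts (1) for large $L$. $\square$
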